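\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\nrm}[1]{\lVert #1\rVert_\infty}

\title[Quasimorphisms on Higher Rank Lattices]
{Poisson Transforms for Quasimorphisms: Lattices in Higher Rank Semisimple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a uniform lattice with no factors of real rank one in a
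noncompact connected semisimple Lie group with finite center. We give a short
proof that every quasimorphism of $\Gamma$ twisted by a finite-dimensional
orthogonal representation is bounded. The quasimorphism extends to a function
on the symmetric space that has the mean value property up to a bounded error,
and we compare its boundary values along the different walls of a Weyl chamber.
The proof does not use the machinery of bounded cohomology, property~$(T)$, or
measure classification.
\end{abstract}

\maketitle

\section{Introduction}

How far can an approximate cocycle be from a true one? Given a group $\Gamma$
and an orthogonal representation $\pi:\Gamma\to\mathrm O_N$, one calls
$L:\Gamma\to\R^N$ a \emph{$\pi$-quasimorphism} when its defect
\[
 D=\sup_{\gamma,\eta\in\Gamma}|L(\gamma\eta)-L(\gamma)-\pi(\gamma)L(\eta)|
\]
is finite. Bounded maps and $1$-cocycles are the obvious examples. Modulo these,
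the $\pi$-quasimorphisms form the kernel of the comparison map
\[
 c_2:H^2_{\mathrm b}(\Gamma,\pi)\longrightarrow H^2(\Gamma,\pi)
\]
from bounded to ordinary cohomology. Since bounded cocycles are coboundaries,
the assertion that all $\pi$-quasimorphisms are bounded combines two vanishing
statements: $\ker c_2=0$ and $H^1(\Gamma,\pi)=0$.

Both statements fail for free groups and surface groups, and both hold for
lattices of higher rank. The purpose of this note is to prove them together, by
one elementary argument, in the form considered by Carrasco and Rodriguez-Hertz
\cite{CRH}.

\begin{definition}\label{def:rank}
A lattice $\Gamma<G$ has \emph{no factors of real rank one} if its image is
dense in every quotient of $G$ by a closed connected normal subgroup, whenever
that quotient has real rank one and no compact factors.
\end{definition}

\begin{maintheorem}\label{thm:A}
Suppose that $G$ is a noncompact connected semisimple real Lie group with finite
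center, and that $\Gamma<G$ is a uniform lattice with no factors of real rank
one. If $\pi:\Gamma\to\mathrm O_N$ is an orthogonal representation and
$L:\Gamma\to\R^N$ is a $\pi$-quasimorphism, then $L$ is bounded.
\end{maintheorem}

The group $G$ may have compact factors, and $\Gamma$ may be reducible and have
torsion. The proof treats all these cases at once, without passing to covers,
finite-index subgroups or irreducible blocks.

We recall the earlier proofs. The injectivity of $c_2$ is due to Burger and
Monod \cite{BM99,BM02}, and rests on their theory of continuous bounded
cohomology, amenable actions and double ergodicity; see also \cite{MS}. To reach
Theorem~\ref{thm:A} one adds the vanishing of $H^1(\Gamma,\pi)$, a separate
theorem of Margulis \cite[Chapter IX]{Margulis} extended by Starkov
\cite{Starkov}. For simple $G$, another route goes through property $(TTT)$,
established by Ozawa \cite{Ozawa} for $\mathrm{SL}_n$ and by Dumas \cite{Dumas}
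in higher rank generally. It cannot apply to lattices in
$\mathrm{SL}_2(\R)\times\mathrm{SL}_2(\R)$, which lack property $(T)$. Finally,
\cite{CRH} obtains the whole theorem by developing a thermodynamic formalism
for center isometries and applying a form of Ratner's measure classification.

None of these results is used below. Apart from the standard decompositions of
$G$, we need only the Fredholm alternative, the Peter--Weyl theorem and the mean
ergodic theorem.

Several ideas are borrowed. Inducing $L$ to $G$, and exploiting parabolic
subgroups attached to singular elements, come from the work of Burger--Monod and
Monod--Shalom. Flowing along walls, and removing the mean of the induced
quasicocycle by means of the Weyl group, also occur in \cite{CRH}. Harmonic
representatives of quasimorphisms appear in \cite{BM99,BH}, and commuting
averaging operators are a familiar device in the study of cocycles of products
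(compare \cite{Shalom}). The Poisson transform is Furstenberg's \cite{Fur}, and
passing to $K$-finite functions to obtain boundary values goes back to Helgason
\cite{Hel76}. What appears to be new is the boundedness criterion of
Theorem~\ref{thm:criterion} and its application to quasimorphisms.

\subsection{Outline of the proof}

Let $K<G$ be a maximal compact subgroup and $P<G$ a minimal parabolic subgroup.
We extend $L$ to a function $\Lambda$ on $G/K$ and establish two properties.
\begin{enumerate}
\item Every spherical mean of $\Lambda$ is uniformly close to its value at the
center. The reason is that spherical averaging operators commute and
$\Gamma\backslash G$ is compact.
\item The averages of $\Lambda$ along a ray in the wall $\ker\alpha$ of a simple
root $\alpha$ are asymptotically invariant, up to a bounded error, under the
corresponding parabolic subgroup $P_\alpha\supset P$. The reason is that the
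flow along the wall is ergodic. This is the only use of the rank hypothesis.
\end{enumerate}
If the averages in (2) converged, $\Lambda$ would be close to the Poisson
transform of a function on $G/P_\alpha$. We obtain convergence by first making
$\Lambda$ left $K$-finite, which confines the problem to a finite-dimensional
space and changes none of the constants. As the Poisson transform is an
isometry, the boundary functions given by different walls are close to each
other. Each is therefore almost invariant under all the groups $P_\alpha$, and
these generate $G$ in boundedly many steps. So the boundary functions are
almost constant, and $\Lambda$ is bounded.

\subsection{A question on non-uniform lattices}

The theorems of Burger and Monod also cover non-uniform lattices and
infinite-dimensional coefficients, which we do not. We use cocompactness to
bound the increments of $\Lambda$ and to obtain a compact averaging operator.

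\begin{question}
Can the argument be adapted to non-uniform lattices, with integral bounds on
the increments of $\Lambda$ in place of uniform ones?
\end{question}

\section{The quasicocycle of a twisted quasimorphism}\label{sec:quasi}

Fix $G,\Gamma,\pi,L$ as in Theorem~\ref{thm:A}, and let $D$ be the defect of
$L$. In this section we extend $L$ to $G$ and show that the increments of the
extension are close to equivariant functions of mean zero.

\subsection{Notation}

We refer to \cite[Chapters VI and VII]{Knapp} for the structure theory. Fix an
Iwasawa decomposition $G=KAU$, with $K$ compact, $A=\exp\mathfrak a$, and $U$
the subgroup corresponding to the positive restricted roots. Then $G=KAK$. The
Weyl group $W$ acts on $\mathfrak a$ through conjugation by elements of $K$, and
fixes no nonzero vector. Let $\Delta$ be the set of simple restricted roots. Let
$G_c$ be the product of the compact simple factors of $G$, a normal subgroup
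contained in $K$. We write $dk$ for the Haar probability measure of $K$.

For a continuous $f:G\to\R^N$, an element $g\in G$ and a compactly supported
probability measure $\nu$ on $G$, put
\[
 (gf)(x)=f(xg),\qquad (\nu f)(x)=\int_G f(xg)\,d\nu(g).
\]
These operators do not increase the supremum norm, and they satisfy
$g(hf)=(gh)f$ and $\nu(\nu'f)=(\nu*\nu')f$.

\subsection{The extension to $G$}

Since $\Gamma$ is uniform, there is a nonnegative right $K$-invariant function
$\theta\in C_c(G)$ with $\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}x)=1$ for all
$x$. Indeed, take one for which the sum is everywhere positive, and divide by
the sum. Define
\[
 \Lambda(x)=\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}x)L(\gamma).
\]
This function is continuous and right $K$-invariant. For $\eta\in\Gamma$ we have
$\Lambda(\eta x)=\sum_\gamma\theta(\gamma^{-1}x)L(\eta\gamma)$, whence
\begin{equation}\label{eq:equiv}
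 |\Lambda(\eta x)-\pi(\eta)\Lambda(x)-L(\eta)|\le D .
\end{equation}
In particular, if $\Lambda$ is bounded then so is $L$.

Let $\cC$ be the space of continuous functions $f:G\to\R^N$ such that
\[
 f(\gamma xz)=\pi(\gamma)f(x)\qquad(\gamma\in\Gamma,\ x\in G,\ z\in G_c).
\]
For such $f$, the function $|f|$ descends to the compact space
$\Gamma\backslash G$, so $\cC$ is a Banach space for the supremum norm. Let
$\cH$ be its completion in the $L^2$ norm given by the invariant probability
measure on $\Gamma\backslash G$. Right translation is a strongly continuous
orthogonal representation of $G$ on $\cH$, whose fixed vectors are the constant
functions in $\cH$. Let $E$ be the orthogonal projection onto them, and set
$\cC_0=\cC\cap\ker E$. Note that $E(gf)=Ef$ and $|Ef|\le\nrm f$.

\begin{proposition}\label{pro:S}
There is a continuous map $S:G\to\cC_0$ such that
\[
 \nrm{g\Lambda-\Lambda-S(g)}\le 8D\qquad\text{for all }g\in G .
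\]
In particular, $\nrm{g\Lambda-\Lambda}$ is bounded for $g$ in any compact set.
\end{proposition}

\begin{proof}
Put
\[
 S_0(g)(x)=\sum_{\gamma\in\Gamma}\theta(\gamma^{-1}x)\,\pi(\gamma)
 \bigl(\Lambda(\gamma^{-1}xg)-\Lambda(\gamma^{-1}x)\bigr).
\]
Then $S_0(g)\in\cC$. The expression is jointly continuous in $(g,x)$ and
$\Gamma\backslash G$ is compact, so $S_0:G\to\cC$ is continuous. Also $S_0(e)=0$
and $S_0(kgk')=kS_0(g)$ for $k,k'\in K$. Two applications of \eqref{eq:equiv}
give $\nrm{g\Lambda-\Lambda-S_0(g)}\le2D$. Since
$gh\Lambda-\Lambda=(g\Lambda-\Lambda)+g(h\Lambda-\Lambda)$, it follows that
\[
 \nrm{S_0(gh)-S_0(g)-gS_0(h)}\le6D .
\]

The mean $m(g)=ES_0(g)$ is therefore $K$-bi-invariant, with $m(e)=0$ and
$|m(gh)-m(g)-m(h)|\le6D$. For $a\in A$, the elements $w(a)$, $w\in W$, have
product $e$, and $m$ takes the value $m(a)$ at each of them. Thus
$|W|\,|m(a)|\le6D(|W|-1)$. As $G=KAK$, we get $|m|\le6D$ on $G$, and
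$S=S_0-m$ is the required map.
\end{proof}

\section{A boundedness criterion}\label{sec:criterion}

This section concerns functions on $G$ and does not involve the lattice.

\subsection{Walls and the Poisson transform}

For $\alpha\in\Delta$, define $Z_\alpha\in\mathfrak a$ by $\alpha(Z_\alpha)=0$
and $\beta(Z_\alpha)=1$ for all other $\beta\in\Delta$. Let
$a_\alpha=\exp Z_\alpha$, and let $K_\alpha$ be the centralizer of $Z_\alpha$ in
$K$. Then $P_\alpha=K_\alpha AU$ is the standard parabolic subgroup associated
with $\alpha$. It contains the minimal parabolic subgroup $P\supset AU$ and a
representative of the reflection in $\alpha$. These reflections generate $W$,
and $G=\bigcup_{w\in W}PwP$ by the Bruhat decomposition. Hence there is an
integer $\ell$ such that
\begin{equation}\label{eq:bruhat}
 \text{every element of $G$ is a product of at most $\ell$ elements of }
 \textstyle\bigcup_{\alpha\in\Delta}P_\alpha .
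\end{equation}

Given $\alpha$ and $p\in AU$, write $p_j=a_\alpha^{-j}pa_\alpha^j$ for $j\ge1$.
All positive roots are nonnegative on $Z_\alpha$. So the sequence $(p_j)$
converges, and it stays in a fixed compact set when $p$ ranges over a compact
set. For any function $f$ on $G$ we put
\[
 f_{\alpha,n}=\frac1n\sum_{j=1}^n a_\alpha^jf .
\]
Because $pa_\alpha^j=a_\alpha^jp_j$, we have
\begin{equation}\label{eq:wall}
 pf_{\alpha,n}-f_{\alpha,n}=\frac1n\sum_{j=1}^n a_\alpha^j\,(p_jf-f).
\end{equation}

The \emph{Poisson transform} of a continuous right $P$-invariant function
$t:G\to\R^N$ is $\cP t(x)=\int_Kt(xk)\,dk$. The following fact is classical
\cite{Fur}.

\begin{lemma}\label{lem:poisson}
For every such $t$, we have $\nrm{\cP t}=\nrm t$.
\end{lemma}

\begin{proof}
Clearly $\nrm{\cP t}\le\nrm t$. Take $a$ in the open positive chamber of $A$,
and let $U^-$ be the subgroup opposite to $U$. Almost every $k\in K$ lies in the
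open Bruhat cell $U^-P$, and for such $k$ we have $a^nkP\to P$ in $G/P$. By
dominated convergence, $\cP t(xa^n)\to t(x)$ for every $x\in G$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $\Lambda:G\to\R^N$ be a continuous right $K$-invariant function such that
$\nrm{g\Lambda-\Lambda}$ is bounded for $g$ in any compact set. Suppose that
there is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For all $x,g\in G$,
\[
 \Bigl|\int_K\Lambda(xkg)\,dk-\Lambda(x)\Bigr|\le C .
\]
\item[(ii)] For every $\alpha\in\Delta$ and $p\in AU$ there are continuous
functions $w_n$, tending to $0$ in $L^1_{\mathrm{loc}}(G)$, such that
$\nrm{p\Lambda_{\alpha,n}-\Lambda_{\alpha,n}-w_n}\le C$ for all $n$.
\end{enumerate}
Then $|\Lambda(x)-\Lambda(y)|\le(8\ell+4)C$ for all $x,y\in G$.
\end{theorem}

\begin{proof}
\emph{Step 1: smoothing on the left.} Let $\psi\in C_c(G)$ be a probability
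density. Let $\varphi$ be a probability density on $K$ that is a matrix
coefficient of a finite-dimensional orthogonal representation $\sigma$ of $K$.
Define
\[
 F(x)=\int_K\int_G\varphi(k)\,\psi(h)\,\Lambda(hkx)\,dh\,dk .
\]
The densities $\varphi$ can be chosen to converge weakly to the Dirac mass at
$e$: by the Peter--Weyl theorem, approximate the square root of a bump function
uniformly by a matrix coefficient, then square and normalize. Shrinking the
support of $\psi$ as well, we see that $\Lambda$ is a pointwise limit of such
functions $F$. It is therefore enough to prove the estimate for $F$.

We have $F(x)=\int\chi(h)\Lambda(hx)\,dh$ for a probability density
$\chi\in C_c(G)$. Left and right translations commute, so $F$ is right
$K$-invariant, $\nrm{gF-F}\le\nrm{g\Lambda-\Lambda}$, and $F$ satisfies (i).
Since $\int\chi(h)w_n(hx)\,dh\to0$ for each $x$, property (ii) gives
\begin{equation}\label{eq:pointwise}
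 \limsup_{n\to\infty}|F_{\alpha,n}(xp)-F_{\alpha,n}(x)|\le C
 \qquad(x\in G,\ p\in AU).
\end{equation}
Finally, the substitution $k\mapsto kk_0^{-1}$ in the definition of $F(k_0y)$
shows that each coordinate of $k_0\mapsto F(k_0y)$ is a linear combination of
matrix coefficients of $\sigma$. Hence the functions $k_0\mapsto F(k_0y)$ on
$K$, for $y\in G$, all lie in one finite-dimensional space.

\smallskip
\emph{Step 2: a boundary function for each wall.} We claim that for every
$\alpha\in\Delta$ there is a continuous right $P_\alpha$-invariant function
$t_\alpha$ on $G$ with
\begin{equation}\label{eq:boundary}
 \nrm{F-\cP t_\alpha}\le2C .
\end{equation}

Fix $\alpha$ and write $F_n=F_{\alpha,n}$. Define $u_n:G\to\R^N$ by
\[
 u_n(kp)=F_n(k)\qquad(k\in K,\ p\in AU).
\]
The function $F_n$ is right $K_\alpha$-invariant, because $K_\alpha$ commutes
with $a_\alpha$ and $F$ is right $K$-invariant. Thus $u_n$ is right
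$P_\alpha$-invariant. By Step 1, the functions $u_n$ span a finite-dimensional
space $V$.

By \eqref{eq:pointwise}, $\limsup_n|F_n-u_n|\le C$ at every point of $G$. By
\eqref{eq:wall}, $F_n-u_n$ is bounded on each compact set, uniformly in $n$.
Fatou's lemma then gives, for every $x\in G$,
\[
 \limsup_{n\to\infty}\Bigl|\int_KF_n(xk)\,dk-\cP u_n(x)\Bigr|\le C .
\]
By (i), the integral here is within $C$ of $F(x)$. Therefore
\[
 \limsup_{n\to\infty}|F(x)-\cP u_n(x)|\le2C\qquad(x\in G).
\]
So $(\cP u_n)$ is a pointwise bounded sequence in the finite-dimensional space
$\cP V$. A subsequence converges pointwise to $\cP t_\alpha$ for some
$t_\alpha\in V$, and \eqref{eq:boundary} follows.

\smallskip
\emph{Step 3: comparing the walls.} Fix $\beta\in\Delta$ and put $t=t_\beta$.
By \eqref{eq:boundary} and Lemma~\ref{lem:poisson},
\[
 \nrm{t-t_\alpha}=\nrm{\cP t_\beta-\cP t_\alpha}\le4C
 \qquad(\alpha\in\Delta).
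\]
Since $t_\alpha$ is right $P_\alpha$-invariant, $|t(xp)-t(x)|\le8C$ for all
$x\in G$ and $p\in P_\alpha$. By \eqref{eq:bruhat}, any two values of $t$ differ
by at most $8\ell C$. The same then holds for $\cP t$, and \eqref{eq:boundary}
gives $|F(x)-F(y)|\le8\ell C+4C$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now check that the function $\Lambda$ of Section~\ref{sec:quasi} satisfies
conditions (i) and (ii) of Theorem~\ref{thm:criterion}.

\subsection{Spherical means}

Compactly supported $K$-bi-invariant measures on $G$ commute under convolution.
This is Gelfand's observation \cite[Chapter IV, \S3]{Hel84}: if $\Theta$ is the
Cartan involution, the anti-automorphism $g\mapsto\Theta(g)^{-1}$ preserves
every double coset $KaK$, and so fixes every such measure.

\begin{proposition}\label{pro:mean}
The quantity $\bigl|\int_K\Lambda(xkg)\,dk-\Lambda(x)\bigr|$ is bounded
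independently of $x,g\in G$.
\end{proposition}

\begin{proof}
Fix a $K$-bi-invariant probability measure $\mu$ whose density is continuous,
compactly supported and positive at $e$. By the Arzel\`a--Ascoli theorem and the
compactness of $\Gamma\backslash G$, it acts on $\cC_0$ as a compact operator.
Suppose that $f\in\cC_0$ satisfies $\mu f=f$. Strict convexity of $\cH$ gives
$gf=f$ for all $g$ near $e$, hence for all $g\in G$, and so $f=Ef=0$. By the
Fredholm alternative, $1-\mu$ has a bounded inverse on $\cC_0$. Let $B$ be the
norm of this inverse, and let $R=\nrm{\mu\Lambda-\Lambda}$, which is finite by
Proposition~\ref{pro:S}.

Given $g\in G$, let $\nu$ be the image of $dk\,dk'$ under $(k,k')\mapsto kgk'$.
Then $\nu\Lambda(x)=\int_K\Lambda(xkg)\,dk$. Since $\mu$ and $\nu$ commute,
\[
 \nrm{(1-\mu)(\nu\Lambda-\Lambda)}=\nrm{(\nu-1)(\Lambda-\mu\Lambda)}\le2R .
\]
The function $f=\int S\,d\nu$ belongs to $\cC_0$ and is within $8D$ of
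$\nu\Lambda-\Lambda$. Thus $\nrm{(1-\mu)f}\le2R+16D$, and
\[
 \nrm{\nu\Lambda-\Lambda}\le\nrm f+8D\le B(2R+16D)+8D .\qedhere
\]
\end{proof}

\subsection{Averages along walls}

The rank hypothesis enters through the following instance of the Mautner
phenomenon.

\begin{lemma}\label{lem:ergodic}
For every $\alpha\in\Delta$, the vectors of $\cH$ fixed by $a_\alpha$ are
constant.
\end{lemma}

\begin{proof}
Let $v$ be fixed by $a=a_\alpha$. If $u\in\exp\mathfrak g_\beta$ for a
restricted root $\beta$ with $\beta(Z_\alpha)\ne0$, then $a^{-j}ua^j\to e$ as
$j\to+\infty$ or as $j\to-\infty$. Since $\|uv-v\|=\|a^{-j}ua^jv-v\|$, we get
$uv=v$. The subalgebra generated by these root spaces is normalized by the
centralizer of $Z_\alpha$ in $\mathfrak g$, so it is an ideal. It contains every
simple ideal that has a simple root other than $\alpha$. The compact factors act
trivially on $\cH$. Hence $v$ is fixed by $G$, and we are done, unless $\alpha$
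belongs to a simple factor of real rank one. In that case $v$ is fixed by the
product $G'$ of all the other simple factors.

It remains to show that $G'$-fixed vectors are then constant. They form a closed
$G$-invariant subspace, in which the continuous functions are dense by
convolution. So consider a $G'$-fixed $f\in\cC$, viewed as a bounded function on
$Q=G/G'$. The coordinates of $f$ span a finite-dimensional space that is
invariant under left translation by $\Gamma$. By Definition~\ref{def:rank} the
image of $\Gamma$ is dense in $Q$, so this space is invariant under left
translation by $Q$. Translations preserve the supremum norm, so we obtain a
continuous homomorphism from $Q$ to a compact linear group. As $Q$ is a
connected noncompact simple Lie group, this homomorphism is trivial. Thus $f$ is
constant.
\end{proof}

\begin{proposition}\label{pro:wall}
The function $\Lambda$ satisfies condition \textup{(ii)} of
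Theorem~\ref{thm:criterion} with constant $8D$.
\end{proposition}

\begin{proof}
Fix $\alpha\in\Delta$ and $p\in AU$, and put
\[
 w_n=\frac1n\sum_{j=1}^na_\alpha^jS(p_j)\in\cC_0 .
\]
By \eqref{eq:wall} and Proposition~\ref{pro:S},
$\nrm{p\Lambda_{\alpha,n}-\Lambda_{\alpha,n}-w_n}\le8D$. Let
$p_\infty=\lim_jp_j$. As $S$ is continuous,
$w_n-\frac1n\sum_{j=1}^na_\alpha^jS(p_\infty)\to0$ uniformly. By the mean
ergodic theorem and Lemma~\ref{lem:ergodic}, the last average converges in $\cH$
to $ES(p_\infty)=0$. Hence $w_n\to0$ in $\cH$, and so in
$L^1_{\mathrm{loc}}(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{pro:S}, \ref{pro:mean} and \ref{pro:wall}, the function
$\Lambda$ satisfies the hypotheses of Theorem~\ref{thm:criterion}, so it is
bounded. By \eqref{eq:equiv}, $|L(\gamma)|\le2\nrm\Lambda+D$ for every
$\gamma\in\Gamma$.
\end{proof}

\end{document}
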